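\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\hw{\hookrightarrow}
\def\mc{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\pagestyle{plain}

\title{Linear embeddings of grassmannians via the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of ordinary, orthogonal or symplectic complex grassmannians is linear if it pulls $\mc O(1)$ back to $\mc O(1)$. We give a short proof of the Penkov--Tsanov classification of linear embeddings with non-spinor target. All types are treated together, by means of one identity between first Chern classes on the full flag variety. The proof also supplies some embeddings missing from the original list.

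The classification for linear ind-grassmannians follows by passing to the limit.
\end{abstract}

\maketitle

\section*{Introduction}

A projective line on a grassmannian is a pencil: it consists of the $l$-dimensional spaces lying between two fixed spaces of dimensions $l-1$ and $l+1$. An embedding of grassmannians $\varphi:X\hw Y$ is {\it linear} if $\varphi^*\mc O_Y(1)\cong\mc O_X(1)$, so that lines go to lines. We show that the description of lines as pencils, together with the Cartan matrix, suffices to find all linear embeddings for which $Y$ is not a spinor grassmannian.

Penkov and Tikhomirov \cite[Theorem 1]{PTi} solved this problem for $X$ and $Y$ of the same type, with restrictions in the orthogonal case. Penkov and Tsanov \cite{PTs} built on that theorem to treat arbitrary types and ind-grassmannians, and found special embeddings of $GO(m,V_{2m+3})$ and $GO(m,V_{2m+4})$ into grassmannians of planes. These two papers form the only proof known to us. It follows the maximal projective spaces and quadrics of each grassmannian through the embedding, and needs separate arguments for spinor grassmannians and for each of the two special series.

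We use neither the theorem of \cite{PTi} nor any list of maximal projective spaces or quadrics. Given a linear map to an ordinary grassmannian, we pull the tautological bundle back to the full flag variety of $X$. Pencils place it between two bundles $F^-$ and $F^+$, and
$$
-c_1(F^-)-c_1(F^+)=2\omega-\alpha\;,
$$
where $\omega$ and $\alpha$ are the fundamental weight and the simple root attached to $X$. The right-hand side is a sum of at most three fundamental weights. Hence one of the two terms on the left is zero or fundamental. In the second case we repeat the step, moving along the Dynkin diagram until we reach a map to a projective space. That map determines $\varphi$.

The paper is arranged as follows. Section \ref{Sec Prelim} fixes notation. Section \ref{Sec Class} contains the whole finite-dimensional proof, covering Theorems 2.5, 3.3, 3.4 and Proposition 3.1 of \cite{PTs}. In section \ref{Sec Special} we show that the list of \cite{PTs} has to be enlarged in two ways: projective and special embeddings can be followed by linear projections, and the form induced on a spin representation can be degenerate. Our statements include these cases. Section \ref{Sec Ind} treats ind-grassmannians, covering Theorems 5.8 and 5.9 of \cite{PTs} with the same additions and with one adjustment concerning bases (Remark \ref{Rem Bases}). All references to \cite{PTs}, including the corrections, concern the arXiv version of March 2025.

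Several ideas are borrowed. Descending from one grassmannian to the next is the plan of the induction in \cite{PTi}, and goes back to Chow \cite{Chow}. The bundles $F^\pm$ come from the relative Harder--Narasimhan filtration used in the theory of uniform bundles; see \cite{OSS}, and \cite{DFG,FZ} for homogeneous spaces. The use of the $\PP^1$-fibrations of a flag variety and their Cartan matrix follows \cite{MOSW}. For projective spaces and quadrics, Proposition \ref{Prop Main} is essentially contained in the classification of nef bundles with $c_1=1$ in \cite{PSW}. Our contribution is to iterate the displayed identity, which makes the linearity of each step of the descent automatic.

\section{Definitions and preliminaries}\label{Sec Prelim}

We work over $\CC$. The symbol $V_n$ denotes a vector space of dimension $n$, and $U^\circ\subset V^*$ is the annihilator of $U\subset V$.

\subsection{Grassmannians and their extensions}

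The terminology comes from \cite{PTi,PTs}. A {\bf grassmannian} is an ordinary grassmannian $G(m,V_n)$, or the subvariety $GO(m,V_n)$ or $GS(m,V_n)$ of subspaces isotropic for a non-degenerate symmetric or skew-symmetric form. In the ordinary case we give $V_n$ the zero form. Points and the varieties $GO(m,V_{2m+2})$ are excluded. The {\bf spinor grassmannians} are $GO(m,V_{2m+1})$ and the connected components of $GO(m,V_{2m})$. We call $GO(m,V_{2m+3})$ and $GO(m,V_{2m+4})$, for $m\geq2$, {\bf special}.

The Picard group of a grassmannian $X$ has a very ample generator $\mc O_X(1)$, and we regard $X$ as a subvariety of $\PP(V_X)$, where $V_X:=H^0(X,\mc O_X(1))^*$. A morphism is {\bf linear} if it pulls $\mc O(1)$ back to $\mc O(1)$. For non-spinor $X$ the {\bf tautological embedding} $\tau:X\hw G(m,V_n)$ is linear. It is the identity if $X$ is ordinary.

\begin{definition}
A {\bf strict standard extension} is a map $U\mapsto U\oplus A$ between grassmannians of the same type, both spinor or both non-spinor, given by an orthogonal decomposition $V\cong V_n\oplus V'$ and an isotropic subspace $A\subset V'$. A {\bf standard extension} is a strict one, which in the ordinary case may be composed with the {\bf duality} $U\mapsto U^\circ$.

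For an orthogonal or symplectic $Y\subset G(l,V)$, an {\bf isotropic extension} is the inclusion $G(l,B)\hw Y$ given by an isotropic subspace $B\subset V$.
\end{definition}

If $A\subset B\subset V$, then taking preimages is a strict standard extension from a grassmannian of $B/A$ to one of $V$. In particular, a strict extension stays strict when its source and target are both dualized. Likewise, for $A$ isotropic in a non-degenerate space $V$, taking preimages is a standard extension from an isotropic grassmannian of $A^\perp/A$ to one of $V$.

The image of $GO(1,N)$ or $GS(1,N)$ under a standard extension is a {\bf standard quadric} or a {\bf standard symplectic projective space}. An embedding {\bf factors through} such a variety, or through a linearly embedded projective space, if its image lies in one.

\subsection{The flag variety}

Let $\mc B$ be the full flag variety of a simply connected simple group, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in \cite{Bourbaki}. Each node $i$ gives a projection $p_i:\mc B\to X_i$ to the quotient by a maximal parabolic subgroup. It also gives a $\PP^1$-fibration $q_i:\mc B\to\mc B_i$, whose fibres we call {\bf $i$-lines}. We use the following standard facts, see for instance \cite[Section 2]{MOSW}. The group ${\rm Pic}\,\mc B$ is the weight lattice, with $\omega_i$ the class of $p_i^*\mc O_{X_i}(1)$. The class $\omega_j$ has degree $\delta_{ij}$ on $i$-lines. The relative tangent bundle of $q_i$ has class $\alpha_i$.

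A subbundle $F\subset V\otimes\mc O_{\mc B}$ of rank $l$ is a morphism $\mc B\to G(l,V)$, and
$$
d(F):=-c_1(F)
$$
is the pullback of $\mc O(1)$. So $d(F)$ is a dominant weight, and $F$ is constant on every connected closed subvariety on which $d(F)$ is trivial. In particular, $F$ is constant if $d(F)=0$. If $d(F)=\omega_i$, then $F$ is constant on $j$-lines for $j\ne i$, and descends to a linear morphism $X_i\to G(l,V)$.

The source of our embeddings will be written as $X=X_m$, for a group of type ${\rm A}_t$, ${\rm B}_t$ ($t\geq3$), ${\rm C}_t$ ($t\geq2$) or ${\rm D}_t$ ($t\geq4$). For this purpose we regard a projective space as $G(1,V_n)$, and the quadrics of dimensions $3$ and $4$ as $GS(2,V_4)$ and $G(2,V_4)$.

Put $\nu_i:=2\omega_i-\alpha_i$ and $\omega_0=\omega_{t+1}=0$. The Cartan matrix gives $\nu_i=\omega_{i-1}+\omega_{i+1}$, with these exceptions:
\begin{equation}\label{For Cartan}
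\begin{array}{lll}
{\rm B}_t: & \nu_{t-1}=\omega_{t-2}+2\omega_t\,, & \nu_t=\omega_{t-1}\,;\\
{\rm C}_t: & \nu_t=2\omega_{t-1}\,; & \\
{\rm D}_t: & \nu_{t-2}=\omega_{t-3}+\omega_{t-1}+\omega_t\,,\quad & \nu_{t-1}=\nu_t=\omega_{t-2}\,.
\end{array}
\end{equation}
Thus $\nu_m$ is a sum of at most three fundamental weights, and of three exactly when $X$ is special.

\subsection{Three models}

We need three ways to view $X$ as a family of linear spaces on another grassmannian.

\begin{definition}
A {\bf model} of $X$ is one of the following choices of a grassmannian $Z\subset\PP(M)$, $M=V_Z$, and of $r$-dimensional subspaces $E_x\subset M$, $x\in X$.
\begin{enumerate}
\item[(P)] For any $X$: $r=1$, $Z=X$, and $\PP(E_x)$ is the point $x$.
\item[(T)] For non-spinor $X\subset G(m,V_n)$ with $m\geq2$: $r=m$, $M=V_n$, $Z$ consists of the isotropic points of $\PP(V_n)$, and $E_x=x$.
\item[(S)] For special $X$: $r=2$, $Z$ is a spinor grassmannian $S=X_j$ of the same orthogonal space, and $\PP(E_x)$ is the line $\{z\in S:x\subset z\}$. In type D there are two choices of $S$.
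\end{enumerate}
\end{definition}

To these models we attach the sequences of nodes $(i_1,\dots,i_r)=(m)$, $(1,2,\dots,m)$ and $(j,m)$ respectively, and we set $i_0=0$. In each case $Z=X_{i_1}$, and
\begin{gather}
\PP(E_x)=p_{i_1}(p_m^{-1}(x))\;,\label{For Shadow}\\
\nu_{i_s}=\omega_{i_{s-1}}+\omega_{i_{s+1}}\quad\text{for }1\leq s<r\;.\label{For Path}
\end{gather}

A linear map $f:M\to N$ is {\bf admissible} if $\PP(\ker f)$ misses $Z$. Such a map is injective on every $E_x$, so it defines a morphism
$$
\eps_f:X\to G(r,N)\;,\quad x\mapsto f(E_x)\;.
$$
In model (S) we write $\delta_f$ for $\eps_f$. The map $\delta:=\delta_{\rm id}$ is the special embedding found in \cite{PTs}. It is an embedding because it is equivariant and non-constant, and the stabilizers of points of $X$ are maximal subgroups.

\section{Classification of linear embeddings of grassmannians}\label{Sec Class}

\subsection{An identity for pencils}

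\begin{lemma}\label{Lemma Pencil}
Let $F\subset V\otimes\mc O_{\mc B}$ be a subbundle of rank $l$ with $d(F)=\omega_i$. The intersections and the sums of the fibres of $F$ along the $i$-lines form subbundles $F^-\subset F\subset F^+$ of ranks $l-1$ and $l+1$, and
$$
d(F^-)+d(F^+)=\nu_i\;.
$$
\end{lemma}

\begin{proof}
On an $i$-line $C$, the bundle $F$ has degree $-1$ and lies in a trivial bundle, so it is isomorphic to $\mc O^{l-1}\oplus\mc O(-1)$. The trivial part is a constant subspace $U^-$, and $F/U^-$ maps $C$ isomorphically onto a line $\PP(U^+/U^-)\subset\PP(V/U^-)$. We have $U^-=H^0(C,F)$ and $(U^+)^\circ=H^0(C,F^\circ)$. By base change the spaces $U^\pm$ form bundles on $\mc B_i$, and $F^\pm$ are their pullbacks.

Now $F/F^-$ identifies $q_i$ with the projective bundle $\PP(U^+/U^-)$, whose relative tangent bundle is ${\rm Hom}(F/F^-,F^+/F)$. Therefore
$$
\alpha_i=c_1(F^+/F)-c_1(F/F^-)=2\omega_i-d(F^+)-d(F^-)\;.\qedhere
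$$
\end{proof}

For example, take $F=p_j^*\mc O_S(-1)$ in model (S). Then $F^-=0$ and $F^+=p_m^*E$, so $d(p_m^*E)=\nu_j=\omega_m$. Hence $\eps_f$ is linear in model (S), as it evidently is in the other two.

\subsection{Linear embeddings into ordinary grassmannians}

\begin{prop}\label{Prop Main}
Let $\varphi:X\to G(l,V)$ be a linear morphism. After composing $\varphi$ with the duality if necessary, there are a model of $X$ and an admissible map $f:M\to V/A$, where $A=\bigcap_x\varphi(x)$, such that
$$
\varphi(x)/A=f(E_x)\quad\text{for all }x\in X\;.
$$
The duality is not needed if $X=\PP^1$, or if $X=GS(m,V_{2m})$ and the model is {\rm(T)}.
\end{prop}

\begin{proof}
Let $F$ be the subbundle defined by $\varphi\circ p_m$. Then $d(F)=\omega_m$, so the dominant weights $d(F^\pm)$ add up to $\nu_m$.

We first choose the model, using (\ref{For Cartan}). If one of $d(F^\pm)$ is zero, take (P). Otherwise $\nu_m$ has two or three summands. If it has two, one of $d(F^\pm)$ is $\omega_{m-1}$, and we take (T). If it has three, one of $d(F^\pm)$ is a single summand. This is $\omega_{m-1}$ or a spinor weight $\omega_j$, and we take (T) or (S) accordingly. In every case one of $d(F^\pm)$ equals $\omega_{i_{r-1}}$. Passing to annihilators preserves $d$ and exchanges $F^-$ with $F^+$, so we may assume that
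$$
d(F^-)=\omega_{i_{r-1}}\;.
$$
In the two cases named at the end of the statement we have $d(F^-)=d(F^+)$, and no exchange is required.

Next we construct subbundles $F_0\subset F_1\subset\dots\subset F_r$, each of corank one in the next, with $F_{s-1}=F_s^-$ and $d(F_s)=\omega_{i_s}$. Start with $F_r=F$ and $F_{r-1}=F^-$. Suppose that $F_s\subset F_{s+1}$ are constructed and $s\geq1$. The bundle $F_{s+1}$ is constant on $i_s$-lines and contains $F_s$, so it equals $F_s^+$. Lemma \ref{Lemma Pencil} and (\ref{For Path}) give
$$
d(F_s^-)=\nu_{i_s}-\omega_{i_{s+1}}=\omega_{i_{s-1}}\;,
$$
which completes the step.

Since $d(F_0)=0$, the bundle $F_0$ is a constant subspace of $F$. A constant subspace of $F_s$ lies in $F_s^-$, so $F_0=A$. Since $d(F_1)=\omega_{i_1}$, the line bundle $F_1/A$ defines a linear morphism $Z\to\PP(V/A)$. This morphism is given by sections of $\mc O_Z(1)$ without common zeros, that is, by an admissible map $f:M\to V/A$. The inclusion $F_1\subset F$ and (\ref{For Shadow}) yield $f(E_x)\subset\varphi(x)/A$, and both spaces have dimension $r$.
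\end{proof}

\begin{lemma}\label{Lemma Inj}
In model {\rm(T)}, if $\eps_f$ is injective then so is $f$.
\end{lemma}

\begin{proof}
A nonzero $v\in\ker f$ is not isotropic, so $X$ is orthogonal. The reflection $\rho$ in $v$ preserves $X$ and satisfies $f\rho=f$. Choose $x\in X$ not orthogonal to $v$. Then $\rho(x)\ne x$ because $v\notin x$, while $\eps_f(\rho(x))=\eps_f(x)$.
\end{proof}

\begin{theorem}\label{Theo Ordinary} {\rm (Ordinary targets)}
For every linear embedding $\varphi:X\hw G(l,V)$ one of the following holds, with $\sigma$ a standard extension.
\begin{enumerate}
\item[\rm(i)] $\varphi$ factors through a projective space.
\item[\rm(ii)] $X$ is non-spinor and $\varphi$ is a composition
$$
X\stackrel{\tau}{\hw}G(m,V_n)\stackrel{\sigma}{\hw}G(l,V)\;.
$$
\item[\rm(iii)] $X$ is special and, for an admissible surjection $f:V_S\to N$, $\varphi$ is a composition
$$
X\stackrel{\delta_f}{\hw}G(2,N)\stackrel{\sigma}{\hw}G(l,V)\;.
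$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Prop Main}, $\varphi$ is $\eps_f:X\to G(r,f(M))$ followed by a standard extension. The models (P), (T), (S) give the three cases, where for (T) we use Lemma \ref{Lemma Inj}.
\end{proof}

\subsection{Linear embeddings into isotropic grassmannians}

It remains to decide when the subspaces in Proposition \ref{Prop Main} are isotropic.

\begin{lemma}\label{Lemma Forms}$\;$
\begin{enumerate}
\item[\rm(i)] Outside the two cases named at the end of Proposition \ref{Prop Main}, every subspace $M'\subset M$ of codimension at most $2$ contains some $E_x$.
\item[\rm(ii)] In model {\rm(T)}, a symmetric or skew-symmetric form $b$ on $V_n$ which vanishes on every $x\in X$ is a multiple of the form defining $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In model (P) this holds because $\dim X\geq2$. In model (T) we have $\dim M'\geq m$ if $X$ is ordinary and $\dim M'\geq2m$ otherwise, so $M'$ has an isotropic subspace of dimension $m$. In model (S) choose $z\in S\cap\PP(M')$, and let $\hat z\subset M$ be the corresponding one-dimensional space. The lines $\PP(E_x)$ through $z$ correspond bijectively to the $m$-dimensional subspaces $x\subset z$. They form a closed subvariety of $\PP(M/\hat z)$ of dimension at least $m\geq2$, which must meet $\PP(M'/\hat z)$.

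(ii) If $b$ is symmetric, its quadratic form vanishes on $Z$. The claim follows since $Z$ is either $\PP(V_n)$ or the quadric of the form defining $X$. If $b$ is skew-symmetric, it annihilates the submodule of $\Lambda^2V_n$ spanned by the isotropic planes. For $SL(V_n)$ and $SO(V_n)$, $n\geq7$ in the latter case, the module $\Lambda^2V_n$ is irreducible, so $b=0$. For $Sp(V_n)$ this submodule is the irreducible hyperplane annihilated by the symplectic form.
\end{proof}

\begin{theorem}\label{Theo Isotropic} {\rm (Orthogonal and symplectic targets)}
Let $Y\subset G(l,V)$ be a symplectic or non-spinor orthogonal grassmannian. For every linear embedding $\varphi:X\hw Y$ one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\varphi$ is a composition
$$
X\stackrel{\psi}{\hw}G(l,B)\stackrel{\iota}{\hw}Y\;,
$$
where $\psi$ is as in Theorem \ref{Theo Ordinary} and $\iota$ is an isotropic extension.
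\item[\rm(ii)] $\varphi$ factors through a standard quadric or a standard symplectic projective space.
\item[\rm(iii)] $X$ has the same type as $Y$, and $\varphi$ is a standard extension.
\item[\rm(iv)] $X$ is special and $\varphi$ is a composition
$$
X\stackrel{\delta_f}{\hw}GO(2,N)\stackrel{\sigma}{\hw}Y\qquad\text{or}\qquad X\stackrel{\delta_f}{\hw}GS(2,N)\stackrel{\sigma}{\hw}Y\;,
$$
where $f:V_S\to N$ is admissible and $\sigma$ is a standard extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta$ be the form on $V$, and put $A=\bigcap_x\varphi(x)$ and $B=\sum_x\varphi(x)$. If $B$ is isotropic, (i) holds. Apply Proposition \ref{Prop Main} to $\tau\circ\varphi$.

Suppose that the duality is used. Then $f$ maps $M$ to $V^*/B^\circ=B^*$, and $\varphi(x)$ is the annihilator of $f(E_x)$ in $B$. Any two vectors $u,v\in B$ give two linear forms on $M$. By Lemma \ref{Lemma Forms}(i) both vanish on some $E_x$. Thus $u,v\in\varphi(x)$ and $\beta(u,v)=0$. So $B$ is isotropic.

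Suppose that the duality is not used. The spaces $E_x$ span $M$, so $f$ takes values in $N:=A^\perp/A$. Hence $\varphi$ is the map $\eps_f$ into $GO(r,N)$ or $GS(r,N)$, followed by a standard extension. Models (P) and (S) give (ii) and (iv). In model (T), the map $f$ is injective and $f^*\beta$ is a multiple of the form defining $X$, by Lemmas \ref{Lemma Inj} and \ref{Lemma Forms}(ii). If $f^*\beta=0$, then $B$ is isotropic. Otherwise a scalar multiple of $f$ is an isometry onto its image, and (iii) holds.
\end{proof}

For non-special $X$ the two theorems specialize as follows. This contains \cite[Theorem 2.5 and Proposition 3.1]{PTs}.

\begin{coro}
Let $X$ be non-special and $Y$ non-spinor. Let $\varphi:X\hw Y$ be a linear embedding which factors neither through a projective space nor through a standard quadric. Then $X$ is non-spinor, and $\varphi$ has one of the forms $\sigma$, $\sigma\circ\tau$, $\iota\circ\sigma\circ\tau$, where $\sigma$ is a standard extension and $\iota$ is an isotropic extension.
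\end{coro}

Each of $\tau,\sigma,\iota$ is equivariant for the evident homomorphism of classical groups, so the equivariance theorem \cite[Theorem 4.1]{PTs} follows as well.

\section{Special linear embeddings}\label{Sec Special}

We now compare the remaining cases with \cite[Theorems 3.3 and 3.4]{PTs}. The special embeddings listed there are the maps $\delta_f$ for which $f$ is injective and, in Theorem \ref{Theo Isotropic}(iv), $f^*\beta$ is non-degenerate. One can then take $N=V_S$. Neither restriction can be imposed in general. To see this, let $X=GO(m,V_{2m+4})$ with $m\geq5$, so that $\dim S=\binom{m+2}{2}$ and $\dim V_S=2^{m+1}$.

\begin{example}
Since $2\dim S+1<\dim\PP(V_S)$, some point lies outside the secant variety of $S$. Let $f:V_S\to N$ be the projection from it. Then $f$ maps $S$ isomorphically onto its image, and identifies the Hilbert schemes of lines of the two varieties. So $\delta_f:X\to G(2,N)$ is a linear embedding.

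This embedding does not factor through a projective space, because $S$ contains disjoint lines. There is no standard extension to $G(2,N)$ from $G(m,V_{2m+4})$, because $m>2$, nor from $G(2,V_S)$, because $\dim N<\dim V_S$. Thus $\delta_f$ is missing from \cite[Theorem 3.3(i)]{PTs}.

The linear embedding $S\hw\PP(N)$ also shows that factoring through a projective space must be understood as in section \ref{Sec Prelim}. One cannot require an embedding of the whole of $\PP(V_S)$, as is done in \cite{PTs}.
\end{example}

\begin{example}
The variety $S$ is cut out by quadrics and is not a hypersurface. So it lies on a pencil of quadrics, and hence on a singular quadric $\{q=0\}$. Embed $(V_S,q)$ isometrically into a non-degenerate space $N$ by a map $f$. Then $\delta_f:X\to GO(2,N)$ is a linear embedding, and it is not a standard extension since $m>2$. The planes $f(E_x)$ have zero intersection, and their sum is neither isotropic nor non-degenerate. This excludes the other three options of \cite[Theorem 3.3(ii)]{PTs}.
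\end{example}

In general, $\eps_f$ takes values in $GO(r,N)$ exactly when the quadratic form $p$ of $f^*\beta$ vanishes on $Z$, since the spaces $\PP(E_x)$ cover $Z$. In model (P) with $f$ injective, this gives the embeddings $\kappa_p$ of \cite[Lemma 2.1]{PTs}. Note finally that the standard symplectic projective spaces of Theorem \ref{Theo Isotropic}(ii) occur for special $X$ too, as $Y=GS(1,N)$ shows.

\section{Linear embeddings of ind-grassmannians}\label{Sec Ind}

\subsection{Definitions}

Following \cite{PTs}, we present a linear ind-grassmannian as the limit ${\bf X}=\varinjlim X_k$ of a chain of standard extensions with $\dim X_k\to\infty$. From now on the subscript $k$ indexes the chain. A {\bf linear embedding} ${\bf X}\hw{\bf Y}$ is a limit of compatible linear embeddings $\varphi_k:X_k\hw Y_k$ between two such chains. We assume that $\bf Y$ is non-spinor, so the $Y_k$ are non-spinor.

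By dualizing successively, we make all transition maps strict. For $Y_k\subset G(l_k,N_k)$ we write them as $U\mapsto U\oplus W_k$, where $N_{k+1}=N_k\oplus N_k'$ and $W_k\subset N_k'$. Limits of standard extensions, isotropic extensions and tautological embeddings keep these names; global formulas are given in subsection \ref{Sec Global}. Projective ind-spaces and standard ind-quadrics are defined as limits in the same way.

Call $\bf X$ {\bf special} if $X_k=GO(m_k,V_{2m_k+c})$ for large $k$, with a fixed $c\in\{3,4\}$. The formula for the transition maps then takes maximal isotropic subspaces to maximal isotropic subspaces. So it defines a chain of spinor grassmannians $S_k$, or two such chains if $c=4$. The induced inclusions $V_{S_k}\subset V_{S_{k+1}}$ preserve the planes $E_x$. For a linear map $f$ on $V_{\bf S}:=\varinjlim V_{S_k}$ with admissible restrictions $f_k$, we set $\delta_f:=\varinjlim\delta_{f_k}$.

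\subsection{Classification}

The factorizations of section \ref{Sec Class} pass to the limit because their ingredients are canonical. As in \cite[Section 3]{PTi}, we recover $A$ and $B$ as an intersection and a sum. The next lemma recovers $f$.

\begin{lemma}\label{Lemma Unique}
In a fixed model, an injective map $\eps_f$ determines $f$ up to a scalar.
\end{lemma}

\begin{proof}
For $z\in Z$, the point $f(z)$ is the intersection of the spaces $\PP(f(E_x))$ with $z\in\PP(E_x)$. This is trivial in model (P), and follows from Lemma \ref{Lemma Inj} in model (T). In model (S) there are at least two such $x$, and they give distinct lines. So $\eps_f$ determines the morphism $Z\to\PP(N)$, and hence $f$ up to a scalar.
\end{proof}

\begin{theorem} {\rm (Linear embeddings of linear ind-grassmannians)}
Theorems \ref{Theo Ordinary} and \ref{Theo Isotropic} hold for linear embeddings $\varphi:{\bf X}\hw{\bf Y}$ of linear ind-grassmannians with $\bf Y$ non-spinor, all varieties and maps in their statements being replaced by the corresponding limits.
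\end{theorem}

\begin{proof}
Pass to a subsequence on which the model of $\varphi_k$ (including the choice of the chain $S_k$), the use of the duality, and the resulting case do not depend on $k$. Let $A_k$ and $B_k$ be the intersection and the sum of the spaces $\varphi_k(x)$, $x\in X_k$. Compatibility of the $\varphi_k$ gives
$$
A_{k+1}\subset A_k\oplus W_k\subset B_k\oplus W_k\subset B_{k+1}\;.
$$
Therefore $U\mapsto U\oplus W_k$ makes each of the sequences
$$
H_k:=\{U\in G(l_k,B_k):A_k\subset U\}\;,\quad G(l_k,B_k)\;,\quad\{U\in Y_k:A_k\subset U\}
$$
a chain of strict standard extensions. These are all the intermediate grassmannians in the proofs of the two theorems, and the extensions between them are inclusions. So the factorizations pass to the limit.

It remains to identify the limit of the first factors $\eps_{f_k}:X_k\to H_k=G(r_k,R_k)$, where $R_k$ is $B_k/A_k$ or its dual. In models (P) and (S) the rank $r_k$ is constant, so $H_k\hw H_{k+1}$ comes from an inclusion $R_k\subset R_{k+1}$. By Lemma \ref{Lemma Unique} we can rescale successively so that $f_{k+1}$ extends $f_k$. The limit is then $\eps_f$ with $f=\varinjlim f_k$.

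In model (T), $f_k$ identifies $H_k$ with the ordinary grassmannian containing $X_k$. The strict standard extension $H_k\hw H_{k+1}$ agrees on $X_k$ with the one defining $X_k\hw X_{k+1}$. The two have the same fixed summand, since $\bigcap_{x\in X_k}x=0$, so they coincide by Lemma \ref{Lemma Unique}. Hence the limit is the tautological embedding of $\bf X$.
\end{proof}

If $Y_k$ is isotropic and $\dim N_k-2l_k$ is bounded, then cases (ii) and (iv) of Theorem \ref{Theo Isotropic} do not occur, because their intermediate grassmannians have bounded dimension.

\subsection{Global formulas}\label{Sec Global}

We finish by translating our limits into the language of \cite{PTs}. There an ind-grassmannian is realized using a basis of a countable-dimensional space and a subspace $W$ spanned by basis vectors. Its points are the isotropic subspaces obtained from $W$ by replacing $W\cap T$, where $T$ is spanned by finitely many basis vectors, with a subspace of $T$ of the same dimension. If the form is non-degenerate, the basis must be {\bf isotropic}: it splits orthogonally into hyperbolic pairs and at most one further vector. The extensions in \cite{PTs} are {\bf adapted}, in the sense that in suitable realizations all subspaces defining them are spanned by basis vectors.

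It is convenient to use a completed space as well. Let $\widehat N_{\bf Y}\subset N_1\times\prod_kN_k'$ consist of the sequences with almost all terms in the spaces $W_k$. The form extends to $\widehat N_{\bf Y}$, and we identify $U\in Y_k$ with $U\times\prod_{j\geq k}W_j$. Define $\widehat N_{\bf X}$ in the same way.

\begin{prop}\label{Prop Global}$\;$
\begin{enumerate}
\item[\rm(i)] A limit $\sigma:{\bf X}\hw{\bf Y}$ of strict standard extensions has the form $U\mapsto U\oplus A$, for a form-preserving inclusion $\widehat N_{\bf X}\subset\widehat N_{\bf Y}$ and a fixed subspace $A$.
\item[\rm(ii)] If $\bf X$ and $\bf Y$ are ordinary, then $\sigma$ is adapted.
\item[\rm(iii)] A limit of isotropic extensions is a standard extension followed by the adapted isotropic extension attached to a maximal isotropic subspace.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X_k\subset G(m_k,M_k)$, and now form $A_k$ and $B_k$ inside $\widehat N_{\bf Y}$. The restriction of $\sigma$ to $X_k$ is given by an isometry $f_k:M_k\to B_k/A_k$. By Lemma \ref{Lemma Unique} we may assume that $f_{k+1}$ induces $f_k$ on the subquotient $M_k$ of $M_{k+1}$. Put $A=\bigcap A_k$ and $B=\bigcup B_k$, and fix $U_0\in\sigma(X_1)$.

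As a countable product of finite-dimensional spaces, $U_0$ is the dual of a space $\tilde P$ of at most countable dimension. Each $A_k$ is the annihilator of a finite-dimensional subspace $P_k\subset\tilde P$. With $P=\bigcup P_k$ we get $U_0/A=P^*=\varprojlim U_0/A_k$, and so
$$
B/A=\varinjlim\nolimits_j\varprojlim\nolimits_kB_j/A_k\;.
$$
The maps $f_k$ identify the right-hand side with $\widehat N_{\bf X}$, and $\sigma(x)/A$ with $x$. Since $A$ is orthogonal to $B$, any complement of $A$ in $B$ gives the required inclusion.

(ii) The ind-grassmannian $\bf Y$ is the union of the grassmannians through $U_0$ of the subquotients $(U_0\oplus C)/D^\circ$, where $C\subset\widehat N_{\bf Y}$ and $D\subset\tilde P$ are finite-dimensional. Requiring $C\subset B$ and $D\subset P$ gives $\sigma({\bf X})$. Extend a basis of $P$ to one of $\tilde P$, and a basis of a complement of $U_0$ in $B$ to a basis of a complement in $\widehat N_{\bf Y}$. It suffices to use $D$ and $C$ spanned by vectors of these two bases. Let $\mc E$ consist of the second basis and the vectors of $U_0$ dual to the first. Intersecting all subspaces with the span of $\mc E$ gives realizations in which $\sigma(U)=U\oplus{\rm span}(\mc E\cap A)$.

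(iii) Work in $\varinjlim N_k$, and let $W$ be a point of the image. Splitting at each finite step gives an orthogonal decomposition $(W\oplus W_*)\oplus K$, where $W$ and $W_*$ are isotropic with dual bases. All points of the image lie in $W\oplus L$ for some maximal isotropic $L\subset K$. It suffices to find an isotropic basis of $K$ containing a basis of $L$.

Since $\dim L^\perp/L\leq1$, we may assume $L^\perp=L$ after splitting off at most one vector. Then every vector lies in a hyperbolic plane $H$ meeting $L$ in a line. We have $L=(L\cap H)\oplus(L\cap H^\perp)$, and $L\cap H^\perp$ is its own orthogonal in $H^\perp$. Splitting off such planes along a countable spanning set produces the basis.
\end{proof}

\begin{rem}\label{Rem Bases}
For standard extensions of isotropic ind-grassmannians we assert only (i), since an inclusion of non-degenerate spaces need not admit adapted isotropic bases. Let $N$ have a countably infinite orthonormal basis, and let $M$ be the hyperplane of vectors with coordinate sum zero. The inclusion $M\subset N$ induces a limit of standard extensions between the ind-grassmannians of isotropic planes. However $M^\perp=0$, so no isotropic basis of $M$ extends to an isotropic basis of $N$.
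\end{rem}

\end{document}
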